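\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dL}{\ensuremath{\mathsf{dL}}}
\newcommand{\dLCHP}{\ensuremath{\mathsf{dL}_{\mathrm{CHP}}}}
\newcommand{\OFOD}{\ensuremath{\Omega}\text{-FOD}}
\newcommand{\true}{\mathsf{T}}
\newcommand{\false}{\mathsf{F}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dur}{\mathrm{dur}}
\newcommand{\chan}{\mathrm{chan}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Dj}{\mathrm{Dj}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\proj}{{\downarrow}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\ite}[3]{(\text{if }#1\text{ then }#2\text{ else }#3)}

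\title{Completeness of the Dynamic Logic of Communicating Hybrid Programs by Modality Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of the relative completeness theorems of Brieger, Mitsch, and Platzer for the dynamic logic of communicating hybrid programs \dLCHP. One induction on programs shows that every formula is provably equivalent to a formula of \OFOD, the first-order logic of differential equations and communication traces. The key step derives the converse of the parallel sequentialization axioms from parallel injection. The proof needs no encoding of the transition relation of programs, no theory of strongest promises, and no well-founded order on formulas. A second elimination leads from \OFOD\ to its trace-free fragment FOD and leaves half of the work for each trace operator to the oracle. A few corner cases of the original axioms are repaired along the way.
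\end{abstract}

\noindent\textbf{Keywords:} Parallel hybrid systems, Differential dynamic logic, Assumption-commitment reasoning, Relative completeness

\section{Introduction}

This article concerns the proof theory of hybrid systems that run in parallel and communicate. The logic \dLCHP\ \cite{BMP23,BMP} adds channels, parallel composition, and assumption-commitment (ac) modalities \cite{MC81} to differential dynamic logic \dL\ \cite{P08}. Brieger, Mitsch, and Platzer \cite{BMP} show that its calculus is complete relative to \OFOD\ and, with further axioms for traces, relative to the first-order logic of differential equations FOD. Since \dL\ is complete relative to FOD too, parallelism does not call for a stronger oracle.

Their proof has several layers. It encodes the transition relation of every program and deduces that \OFOD\ is expressive. It introduces environmental state variations and strongest promises, and proves that these are definable, correct, and can be split over parallel components. It then reduces valid formulas in normal form from the outside in, along a lexicographic order. Finally, it translates \OFOD\ to FOD through an extensional normal form.

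The present proof works from the inside out. Call a program \emph{reducible} if the calculus can eliminate its modalities. Every valid formula that mentions only reducible programs is provable, however its quantifiers and modalities are nested. So in the step for a compound program, modalities of the subprograms can be used freely in specifications, and whatever is true about them is available.

This settles parallel composition quickly. The sequentialization axioms provide one half of an equivalence that eliminates $\alpha\parallel\beta$. For the other half, freeze the initial state and inject, for each component, the statement \emph{restarted from the frozen state, this component can reproduce its present local view}. Every run of the component is its own witness for this statement. Both witnesses start in the same state, so together they form a run of $\alpha\parallel\beta$.

\paragraph{Summary}
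The theorems are due to \cite{BMP}. The contribution is their proof:
\begin{enumerate}
\item[(i)] Completeness relative to \OFOD\ (Theorem~\ref{thm:one}) is obtained by structural induction on programs. Only repetition and parallel composition need a lemma, and expressiveness is a by-product.
\item[(ii)] Completeness relative to FOD (Theorem~\ref{thm:two}) is obtained by eliminating the trace operators one at a time. Each step uses the completeness already established for the previous operators.
\end{enumerate}
Both reductions are effective and cover all formulas, with safety, liveness, and arbitrary assumptions. The calculi are those of \cite{BMP}, up to the repairs in Remarks~\ref{rem:one} and~\ref{rem:two}. No result of \cite{BMP} is assumed, not even soundness. The only imported results are the definability of $\mathbb N$ and of finite real sequences in FOD \cite{P08}.

\paragraph{Outline}
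Sections~\ref{sec:logic} and~\ref{sec:calculus} recall the logic and its calculus. Section~\ref{sec:complete} proves the two theorems. Section~\ref{sec:related} credits the ideas used, and Section~\ref{sec:concl} concludes. The appendices check soundness.

\section{Dynamic Logic of Communicating Hybrid Programs}\label{sec:logic}

This section follows \cite[Section 2]{BMP}, in the version where time is recorded on a reserved channel.

\subsection{Syntax}

There are real variables and trace variables, among them the \emph{recorder} $h$. The channel names are $\Omega=\mathbb N$, among them $\dur$. Below, $\theta$ is a rational polynomial in real variables, $u$ a trace variable, $Y\subseteq\Omega$ is finite or cofinite, and $\chi$ is a formula of first-order real arithmetic. Real terms, trace terms, programs, and formulas are
\begin{align*}
\eta &::= \theta \mid \eta+\eta \mid \eta\cdot\eta \mid \chan(e) \mid \val(e) \mid |e|\\
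e &::= u \mid \epsilon \mid \dia{\ch,\theta} \mid e\cdot e \mid e\proj Y \mid e[\eta]\\
\alpha,\beta &::= x:=\theta \mid x:=* \mid {?\chi} \mid x'=\theta\,\&\,\chi \mid \ch!\theta \mid \ch?x \mid \alpha;\beta \mid \alpha\cup\beta \mid \alpha^* \mid \alpha\parallel\beta\\
\varphi,\psi,A,C &::= \text{atom} \mid \neg\varphi \mid \varphi\wedge\psi \mid \forall z\,\varphi \mid [\alpha]\psi \mid \dia{\alpha}\psi \mid [\alpha]_{A,C}\psi \mid \dia{\alpha}_{A,C}\psi .
\end{align*}
Atoms compare reals by $=,\ge$ and traces by $=,\preceq$. Differential equations may be vectorial. Let $X_\alpha$ be the real variables that $\alpha$ writes. In $\alpha\parallel\beta$, neither component reads or writes a real variable that the other writes. In an ac-modality, no variable of $X_\alpha$ is free in $A$ or $C$. We write $\forall z{=}e\,\varphi$ for $\forall z\,(z=e\to\varphi)$, also for tuples.

The formulas of \OFOD, called \emph{base formulas}, are those whose only modalities are $[x'=\theta]$ and $\dia{x'=\theta}$. The formulas of FOD are the first-order combinations, over the reals, of real arithmetic and formulas $[x'=\theta]\chi$ and $\dia{x'=\theta}\chi$.

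\subsection{Semantics}

A \emph{trace} is a finite sequence of events $\dia{\ch,d}\in\Omega\times\mathbb R$ in which the events on $\dur$, the \emph{durations}, are positive and never adjacent. For $d\le0$, the item $\dia{\dur,d}$ denotes the empty trace $\epsilon$. Concatenation adds up durations that become adjacent. So does the projection $\tau\proj Y$, which deletes the events on channels outside $Y$. Further, $|\tau|$ is the length, $\tau[d]$ is the event at position $\lfloor d\rfloor$ counted from $0$ (default $\epsilon$), and $\chan(\tau),\val(\tau)$ are the parts of the last event (default $0$).

The prefix relation $\sigma\preceq\tau$ means that $\tau=\sigma\cdot\rho$ for some $\rho$. In particular, $\dia{\dur,1}\preceq\dia{\dur,2}$, as axiom H below requires. Three facts are immediate:
\begin{enumerate}
\item[(T1)] Traces form a monoid in which $\rho\cdot\sigma=\rho\cdot\tau$ implies $\sigma=\tau$.
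\item[(T2)] Projections are monoid homomorphisms, and $(\tau\proj Y)\proj Z=\tau\proj(Y\cap Z)$.
\item[(T3)] A prefix $\sigma$ of a given trace $\tau$ is determined by $|\sigma|$, $\chan(\sigma)$, and $\val(\sigma)$, because its events before the last are the initial events of $\tau$.
\end{enumerate}

A program denotes a set of \emph{runs} $(\nu,\tau,\omega)$, where $\nu$ is a state, $\tau$ a trace, and $\omega$ a state or $\bot$. The run is \emph{finished} if $\omega\ne\bot$. Let $\Sigma_\alpha$ consist of $\dur$ and the channels occurring in $\alpha$, and write $\tau\proj\alpha$ for $\tau\proj\Sigma_\alpha$.

\begin{definition}[Program semantics]
Assignments and tests have their usual finished runs, with trace $\epsilon$. Sending $\ch!\theta$ emits $\dia{\ch,\theta}$ and keeps the state. Receiving $\ch?x$ emits any $\dia{\ch,d}$ and sets $x$ to $d$. An evolution follows its differential equation within $\chi$ for any time $r\ge0$ and emits $\dia{\dur,r}$. The unfinished runs of these atomic programs are all $(\nu,\epsilon,\bot)$, and $(\nu,\tau,\bot)$ for every finished run $(\nu,\tau,\omega)$.\footnote{Thus sending is a single step on every channel, including $\dur$, as axiom $[\ch!]_C$ below requires.}

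The runs of $\alpha\cup\beta$ are those of $\alpha$ and of $\beta$. The runs of $\alpha;\beta$ are $(\nu,\sigma,\bot)$ for every run $(\nu,\sigma,\mu)$ of $\alpha$, and $(\nu,\sigma\cdot\tau,\omega)$ if moreover $(\mu,\tau,\omega)$ is a run of $\beta$. The runs of $\alpha^*$ are those of all $\alpha^n$, where $\alpha^0\equiv{?\true}$ and $\alpha^{n+1}\equiv\alpha;\alpha^n$. The runs of $\alpha\parallel\beta$ are the triples $(\nu,\tau,\omega_\alpha\oplus\omega_\beta)$ such that
\[
\tau=\tau\proj(\alpha\parallel\beta)\quad\text{and}\quad(\nu,\tau\proj\gamma,\omega_\gamma)\text{ is a run of }\gamma\text{ for both }\gamma\in\{\alpha,\beta\}.
\]
Here $\omega_\alpha\oplus\omega_\beta$ is $\bot$ if either argument is. Otherwise it is $\omega_\alpha$ on $X_\alpha$ and $\omega_\beta$ elsewhere.
\end{definition}

Let $\nu\cdot\tau$ be the state $\nu$ with $\tau$ appended to $h$. A run $(\nu,\tau,\omega)$ reaches the \emph{intermediate state} $\nu\cdot\tau$ and, if finished, the \emph{final state} $\omega\cdot\tau$.

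\begin{definition}[Formula semantics]
$\nu\models[\alpha]_{A,C}\psi$ if every run $(\nu,\tau,\omega)$ of $\alpha$ satisfies:
\begin{itemize}
\item if $\nu\cdot\sigma\models A$ for all $\sigma\prec\tau$, then $\nu\cdot\tau\models C$;
\item if $\nu\cdot\sigma\models A$ for all $\sigma\preceq\tau$ and $\omega\ne\bot$, then $\omega\cdot\tau\models\psi$.
\end{itemize}
The formulas $[\alpha]\psi$, $\dia\alpha\psi$, and $\dia\alpha_{A,C}\psi$ mean $[\alpha]_{\true,\true}\psi$, $\neg[\alpha]\neg\psi$, and $\neg[\alpha]_{A,\neg C}\neg\psi$. The first-order connectives are as usual.
\end{definition}

\subsection{Static Semantics}

Free and written variables and channels are computed from the syntax, as \cite[Section 2.3]{BMP} allows. The usual frame properties hold by structural induction:
\begin{enumerate}
\item[(F)] The truth of a formula depends only on its free variables. A run of $\alpha$ changes only $X_\alpha$ and emits only on $\Sigma_\alpha$. It remains a run if a trace variable, or a real variable that $\alpha$ neither reads nor writes, is given the same new value at its start and its end.
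\end{enumerate}
The axioms that involve a substitution $\varphi(e)$ will be used only for base formulas $\varphi(z)$. Then $\varphi(e)$ is a base formula equivalent to $\forall z_0{=}e\,\forall z{=}z_0\,\varphi(z)$ for fresh $z_0$. It does not matter how capture is avoided.

\section{Axiomatization}\label{sec:calculus}

Figure~\ref{fig:calc} shows the part of the calculus of \cite[Section 3.1]{BMP} that the proof uses, on top of a complete axiomatization of first-order logic with equality. Completeness of this part implies completeness of the whole. The program axioms are needed only for the assumption $\true$, and W is the rule obtained from assumption weakening and G. The following abbreviations are used, with $u$ fresh and ${\sim}\in\{\prec,\preceq\}$:
\begin{gather*}
[\alpha]_C\psi\equiv[\alpha]_{\true,C}\psi,\qquad
[\alpha]^\circ C\equiv[\alpha]_{\true,C}\true,\qquad
\dia\alpha^\circ C\equiv\dia\alpha_{\true,C}\false,\\
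A^{\sim}\equiv\forall u\,(h_0\preceq u\sim h\to A(u)),\\
\dia{\gamma\,\&\,e}\psi\equiv\forall u{=}e\,\forall h{=}\epsilon\,\dia\gamma(h=u\wedge\psi),\qquad
\dia{\gamma\,\&\,e}^\circ\equiv\forall u{=}e\,\forall h{=}\epsilon\,\dia\gamma^\circ\,h=u .
\end{gather*}
So $[\alpha]^\circ$ and $\dia\alpha^\circ$ are the box and diamond over intermediate states.

For $\alpha\parallel\beta$, let $Y_\alpha=\Sigma_\alpha\cup(\Omega\setminus\Sigma_\beta)$ be the channels that are not private to $\beta$. A formula is \emph{local to} $\alpha$ if no variable of $X_\beta$ is free in it, and $h$ is free only within terms $h\proj Y_\alpha$ outside all modalities. The definitions for $\beta$ are symmetric. Locality is a special case of the noninterference condition that \cite{BMP} imposes on parallel injection $[\parallel]$.

\begin{figure}[t]
\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{rl}
\dia\cdot & \dia\alpha\psi\leftrightarrow\neg[\alpha]\neg\psi\qquad\quad \dia\alpha_{A,C}\psi\leftrightarrow\neg[\alpha]_{A,\neg C}\neg\psi\\
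{[\,]_\true} & [\alpha]\psi\leftrightarrow[\alpha]_{\true,\true}\psi\\
\mathrm K & [\alpha]_{A,C_1\to C_2}(\psi_1\to\psi_2)\to([\alpha]_{A,C_1}\psi_1\to[\alpha]_{A,C_2}\psi_2)\\
\mathrm G & \text{from } C\wedge\psi \text{ infer } [\alpha]_{A,C}\psi\\
\mathrm W & \text{from } A_2\to A_1 \text{ infer } [\alpha]_{A_1,C}\psi\to[\alpha]_{A_2,C}\psi\\
\mathrm{Tr} & \forall h_0{=}h\,\big([\alpha]_{A^\prec\to C}(A^\preceq\to\psi)\leftrightarrow[\alpha]_{A,C}\psi\big)\\
\mathrm H & \forall h_0{=}h\,[\alpha]_{h_0\preceq h}\,h_0\preceq h\\[1ex]
{[:=]} & [x:=\theta]\psi(x)\leftrightarrow\psi(\theta)\qquad\quad [x:=*]\psi\leftrightarrow\forall x\,\psi\\
{[?]} & [?\chi]\psi\leftrightarrow(\chi\to\psi)\\
{[\epsilon]} & [\alpha]_C\psi\leftrightarrow C\wedge[\alpha]\psi\qquad(\alpha\text{ an assignment or test})\\
{[\ch!]} & [\ch!\theta]\psi(h)\leftrightarrow\forall u{=}h\cdot\dia{\ch,\theta}\;\psi(u)\\
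{[\ch!]_C} & [\ch!\theta]_C\psi\leftrightarrow[?\true]_C[\ch!\theta][?\true]_C\psi\\
{[\ch?]} & [\ch?x]_C\psi\leftrightarrow[x:=*][\ch!x]_C\psi\\
{[']} & [x'=\theta\,\&\,\chi]_C\psi\leftrightarrow C\wedge\forall h_0{=}h\,\forall t{=}0\,[x'=\theta,t'=1\,\&\,\chi]\,\forall h{=}h_0\,[\dur!t]_C\psi\\
{[\&]} & [x'=\theta,t'=1\,\&\,\chi]\psi\leftrightarrow\forall s{=}t\,[x'=\theta,t'=1]\big([x'=-\theta,t'=-1](t\ge s\to\chi)\to\psi\big)\\[1ex]
{[;]} & [\alpha;\beta]_C\psi\leftrightarrow[\alpha]_C[\beta]_C\psi\\
{[\cup]} & [\alpha\cup\beta]_C\psi\leftrightarrow[\alpha]_C\psi\wedge[\beta]_C\psi\\
\mathrm I & [\alpha^*]_C\psi\leftrightarrow[?\true]_C\psi\wedge[\alpha^*](\psi\to[\alpha]_C\psi)\\
\mathrm{Con} & [\alpha^*]\forall v{>}0\,(\varphi(v)\to\dia\alpha\varphi(v-1))\to\forall v\,(\varphi(v)\to\dia{\alpha^*}\exists v{\le}0\,\varphi(v))\\[1ex]
{[\parallel]} & [\gamma]_C\psi\to[\alpha\parallel\beta]_C\psi\qquad(\gamma\in\{\alpha,\beta\},\text{ and }C,\psi\text{ local to }\gamma)\\
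\dia\parallel & \exists g\,\big(g=g\proj(\alpha{\parallel}\beta)\wedge\forall h_0{=}h\,\dia{\alpha\,\&\,g\proj\alpha}\dia{\beta\,\&\,g\proj\beta}\psi(h_0\cdot g)\big)\to\dia{\alpha\parallel\beta}\psi(h)\\
\dia\parallel^\circ & \exists g\,\big(g=g\proj(\alpha{\parallel}\beta)\wedge\forall h_0{=}h\,(\dia{\alpha\,\&\,g\proj\alpha}^\circ\wedge\dia{\beta\,\&\,g\proj\beta}^\circ\wedge C(h_0\cdot g))\big)\to\dia{\alpha\parallel\beta}^\circ C(h)
\end{array}
\]
\caption{The axioms and rules used. The variables $h_0,u,g,s$ are fresh, and so is $t$ in $[']$. In Con, $v$ does not occur in $\alpha$. In $[\&]$, $h$ is not free in $\psi$.}
\label{fig:calc}
\end{figure}

\begin{remark}\label{rem:one}
The conjunct $C$ in $[']$ is absent in \cite{BMP}. It is redundant without a domain constraint but necessary in general. Otherwise the axiom would prove $[x'=1\,\&\,\false]^\circ\false$, which is false because a commitment is already due in the initial state. Axiom $[\&]$ comes from \dL\ \cite{P12}. The calculus of \cite{BMP} inherits the \dL\ axioms for differential equations when $h$ is not free in the postcondition, and its completeness proof also removes domain constraints by the reversed flow.
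\end{remark}

Write $\vdash\varphi$ if $\varphi$ derives by Fig.~\ref{fig:calc} from valid base formulas. As in any normal modal logic, K and G make boxes monotone and distribute them over conjunctions. Together with W and $\dia\cdot$, they allow provable equivalents to be replaced in the assumption, commitment, and postcondition of any modality. Distribution gives
\begin{equation}\label{eq:split}
\vdash[\alpha]_C\psi\leftrightarrow[\alpha]^\circ C\wedge[\alpha]\psi .
\end{equation}

\begin{lemma}[Soundness]\label{lem:sound}
If $\vdash\varphi$, then $\varphi$ is valid. The sequentialization axioms $\dia\parallel$ and $\dia\parallel^\circ$ are even valid as equivalences.
\end{lemma}

The proof unfolds the semantics and is in Appendix~\ref{app:sound}.

\section{Completeness}\label{sec:complete}

Section~\ref{sec:one} eliminates programs in favor of base formulas. Section~\ref{sec:two} eliminates traces from base formulas.

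\subsection{Completeness Relative to \OFOD}\label{sec:one}

\begin{theorem}[\OFOD\ completeness]\label{thm:one}
For every \dLCHP\ formula $\varphi$, one can compute a base formula $B$ with $\vdash\varphi\leftrightarrow B$. Every valid \dLCHP\ formula is provable from valid \OFOD\ formulas.
\end{theorem}

The proof is an induction on programs. Section~\ref{sec:red} sets up its hypothesis, Sections~\ref{sec:loop} and~\ref{sec:par} treat the two substantial cases, and Section~\ref{sec:proof} carries out the induction.

\subsubsection{Reducibility}\label{sec:red}

\begin{definition}[Reducibility]
A formula $\varphi$ is \emph{reducible} if $\vdash\varphi\leftrightarrow B$ for some base formula $B$, called a \emph{reduct} of $\varphi$. A program $\alpha$ is \emph{reducible} if all formulas $[\alpha]B$ and $[\alpha]^\circ B$ with a base formula $B$ are reducible.
\end{definition}

If $z$ is not free in $\varphi$, then $\forall z\,B$ is a reduct whenever $B$ is. We therefore choose reducts without additional free variables. Replacing a formula by its reduct then preserves well-formedness.

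\begin{lemma}[Reduction]\label{lem:red}
Reducible formulas are closed under connectives, quantifiers, and all modalities of reducible programs. Every valid reducible formula is provable.
\end{lemma}

\begin{proof}
Connectives and quantifiers are clear. By $\dia\cdot$ and $[\,]_\true$, the only modality to consider is $[\alpha]_{A,C}\psi$. By replacement, $A,C,\psi$ may be taken to be base formulas. By Tr and (\ref{eq:split}), the ac-box is provably equivalent to
\[
\forall h_0{=}h\,\big([\alpha]^\circ(A^\prec\to C)\wedge[\alpha](A^\preceq\to\psi)\big),
\]
which is reducible because $\alpha$ is. Finally, a reduct of a valid formula is valid by Lemma~\ref{lem:sound}, so the oracle supplies it.
\end{proof}

\subsubsection{Repetition}\label{sec:loop}

The variant for a loop is Harel's \cite{Harel79}: the goal is reachable in $v$ iterations. It can be written with the modality $\dia\alpha$ itself.

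\begin{lemma}[Repetition]\label{lem:loop}
If $\alpha$ is reducible, then so is $\alpha^*$.
\end{lemma}

\begin{proof}
Let $\psi$ be a base formula. Let $\eta_1,\dots,\eta_m$ list the variables $X_\alpha$ and the terms $|h|$, $\chan(h)$, $\val(h)$. With a fresh real variable $v$ and fresh trace variables $g,u,p_1,\dots,p_m$, put
\begin{align*}
E(v)&\equiv(\exists g\;v=|g|)\wedge v<|p_1|\wedge h\preceq u\wedge\textstyle\bigwedge_j\eta_j=\val(p_j[v]),\\
S&\equiv\forall v\,\forall X_\alpha\,\forall h\,\big(E(v)\to(v=0\wedge\psi)\vee(v>0\wedge\dia\alpha E(v-1))\big).
\end{align*}
By Lemma~\ref{lem:red}, $\exists u\,\exists p_1\dots\exists p_m\,(E(v)\wedge S)$ has a reduct $\varphi(v)$. We claim that $\varphi(v)$ holds iff $v\in\mathbb N$ and some $v$ iterations of $\alpha$ reach a final state satisfying $\psi$.

The forward direction is an induction on $v$, since $\alpha$ changes no free variable of $S$. Conversely, let $n$ iterations pass through the states $\nu_n,\dots,\nu_0$ with $\nu_0\models\psi$. Take $u=\nu_0(h)$, which has every $\nu_i(h)$ as a prefix. Let $p_j$ list the values of $\eta_j$ in $\nu_0,\dots,\nu_n$ on a channel other than $\dur$. By (T3), $E(v)$ then says that $v\in\{0,\dots,n\}$ and that $X_\alpha,h$ have their values from $\nu_v$. So $E(n)$ and $S$ hold in $\nu_n$, which proves the claim.

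Let $L\equiv\exists v\,\varphi(v)$. By the claim, the formulas
\[
\forall v{>}0\,(\varphi(v)\to\dia\alpha\varphi(v-1)),\qquad
(\exists v{\le}0\,\varphi(v))\to\psi,\qquad
\neg L\to[\alpha]\neg L,\qquad
\neg L\to\neg\psi
\]
are valid, so they are provable by Lemma~\ref{lem:red}. With G, Con, and monotonicity, the first two give $\vdash L\to\dia{\alpha^*}\psi$. With G, I, and monotonicity, the last two give $\vdash\neg L\to[\alpha^*]\neg\psi$. Hence $L$ is a reduct of $\dia{\alpha^*}\psi$. By duality, $[\alpha^*]B$ is reducible for every base formula $B$.

For commitments, I gives $\vdash[\alpha^*]^\circ B\leftrightarrow B\wedge[\alpha^*][\alpha]^\circ B$. Replace $[\alpha]^\circ B$ by a reduct and apply what was just shown.
\end{proof}

\subsubsection{Parallel Composition}\label{sec:par}

The next proof derives the converse of sequentialization. Parallel composition thereby obtains a reduction equivalence like those for choice and sequential composition.

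\begin{lemma}[Parallel composition]\label{lem:par}
If $\alpha$ and $\beta$ are reducible, then so is $\alpha\parallel\beta$.
\end{lemma}

\begin{proof}
Final and intermediate states are treated together. For any program $\gamma$, let $\Box_\gamma,\Diamond_\gamma$ stand for $[\gamma],\dia\gamma$ in the \emph{final case} and for $[\gamma]^\circ,\dia\gamma^\circ$ in the \emph{intermediate case}. We have to reduce $\Box_{\alpha\parallel\beta}\psi$ for a base formula $\psi$.

Consider the sequentialization axiom with conclusion $\Diamond_{\alpha\parallel\beta}\neg\psi$. By Lemma~\ref{lem:red}, the negation of its premise has a reduct $B$, and the axiom gives $\vdash\Box_{\alpha\parallel\beta}\psi\to B$. The converse
\begin{equation}\label{eq:goal}
B\to\Box_{\alpha\parallel\beta}\psi
\end{equation}
is valid by Lemma~\ref{lem:sound}. It remains to derive it.

Let $z=(h,X_\alpha,X_\beta)$, and let $z_0=(h_0,\dots)$ be a fresh copy. The \emph{view} $w_\gamma$ of a component $\gamma\in\{\alpha,\beta\}$ is the tuple $(h\proj Y_\gamma,X_\gamma)$ in the final case, and just $h\proj Y_\gamma$ in the intermediate case. With a fresh tuple $y$, put
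\[
Q_\gamma\;\equiv\;\forall y{=}w_\gamma\;\forall z{=}z_0\;(B\wedge\Diamond_\gamma\,y=w_\gamma).
\]
The variables $z$ are free only in the first occurrence of $w_\gamma$. So $Q_\gamma$ is local to $\gamma$, and in the intermediate case it is a well-formed commitment for $\alpha\parallel\beta$. We show that the following formulas are valid:
\begin{gather}
z_0=z\wedge B\to\Box_\gamma Q_\gamma,\label{eq:local}\\
Q_\alpha\wedge Q_\beta\wedge h_0\preceq h\to\psi.\label{eq:glue}
\end{gather}

For (\ref{eq:local}), take a state reached by a run of $\gamma$. Resetting $z$ to $z_0$ restores the initial state. There $B$ holds, and the same run leads to the same view.

For (\ref{eq:glue}), let $\mu$ satisfy the premise, and let $\nu$ be $\mu$ with $z$ reset to $z_0$. Then $\nu\models B$, and $\mu(h)=\nu(h)\cdot\tau$ for some $\tau$. By $Q_\gamma$, some run $(\nu,\tau_\gamma,\omega_\gamma)$ of $\gamma$ reaches a state with the same view $w_\gamma$ as $\mu$. In particular,
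\[
(\nu(h)\cdot\tau_\gamma)\proj Y_\gamma=(\nu(h)\cdot\tau)\proj Y_\gamma .
\]
Since $\tau_\gamma$ uses only channels in $\Sigma_\gamma\subseteq Y_\gamma$, (T1) and (T2) give $\tau_\gamma=\tau\proj Y_\gamma$, and hence $\tau_\gamma=\tau\proj\gamma$. Moreover, $\tau$ has no event outside $\Sigma_\alpha\cup\Sigma_\beta$, because such an event would survive in $\tau\proj Y_\alpha=\tau_\alpha$. Therefore $(\nu,\tau,\omega_\alpha\oplus\omega_\beta)$ is a run of $\alpha\parallel\beta$. In the final case it reaches $\mu$, as each $\omega_\gamma$ agrees with $\mu$ on $X_\gamma$. In the intermediate case it reaches $\nu\cdot\tau$, which differs from $\mu$ only on $X_\alpha\cup X_\beta$, and these variables are not free in the commitment $\psi$. In both cases $\mu\models\psi$, because $\nu\models B$ and (\ref{eq:goal}) is valid.

By Lemma~\ref{lem:red}, (\ref{eq:local}) and (\ref{eq:glue}) are provable. Apply $[\parallel]$ to (\ref{eq:local}) for both components, and conjoin the results with H:
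\[
\vdash z_0=z\wedge B\to\Box_{\alpha\parallel\beta}(Q_\alpha\wedge Q_\beta\wedge h_0\preceq h).
\]
Monotonicity with (\ref{eq:glue}) gives $\vdash z_0=z\wedge B\to\Box_{\alpha\parallel\beta}\psi$. As $z_0$ is fresh, (\ref{eq:goal}) follows.
\end{proof}

\subsubsection{Proof of Completeness Relative to \OFOD}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Lemma~\ref{lem:red}, it suffices to show that every program is reducible. Use structural induction, taking the atomic programs in the order below. Let $B,C,\psi$ be base formulas, and note that $[\alpha]_C\psi$ covers both $[\alpha]B$ and $[\alpha]^\circ B$.
\begin{enumerate}
\item Assignments and tests are reducible by $[\epsilon]$, $[:=]$, and $[?]$.
\item For sending, $[\ch!]$ reduces $[\ch!\theta]B$. Axiom $[\ch!]_C$ with $[\epsilon]$ and $[?]$ gives $\vdash[\ch!\theta]^\circ B\leftrightarrow B\wedge[\ch!\theta]B$.
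\item For an evolution, apply $[']$. By case 2, the subformula $\forall h{=}h_0\,[\dur!t]_C\psi$ has a reduct in which $h$ is not free. After this replacement, $[\&]$ yields a base formula.
\item For $\ch?x$, $\alpha;\beta$, and $\alpha\cup\beta$, the right-hand sides of $[\ch?]$, $[;]$, and $[\cup]$ are reducible by Lemma~\ref{lem:red}.
\item For $\alpha^*$ and $\alpha\parallel\beta$, use Lemmas~\ref{lem:loop} and~\ref{lem:par}.
\end{enumerate}
All reducts and derivations were constructed explicitly, so the reduction is effective.
\end{proof}

\subsection{Completeness Relative to FOD}\label{sec:two}

It remains to derive the valid base formulas from valid FOD formulas. Figure~\ref{fig:ext} shows the axioms needed from the extension in \cite[Section 4.2]{BMP}. They use the following notation, where conditionals abbreviate case distinctions.

A FOD formula $\mathbb T(x)$ says that the real $x$ codes a trace, whose length and events are given by FOD-definable functions $\len(x)$, $\chan(x,k)$, $\val(x,k)$. A first-order formula $\Pi_Y(u,w)$ without projections says that $w$ arises from $\epsilon$ by appending in turn those events of $u$ whose channel is in $Y$. Both are spelled out in Appendix~\ref{app:codes}, but their details play no role here. Further,
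\begin{align*}
\Ev(u,k,c,y)&\equiv0\le k<|u|\wedge\chan(u[k])=c\wedge\val(u[k])=y,\\
\Gamma(x,u)&\equiv|u|=\len(x)\wedge\forall k,c,y\,\big(\Ev(u,k,c,y)\to c=\chan(x,k)\wedge y=\val(x,k)\big),\\
\Dj(a,b)&\equiv\neg\big(|a|>0\wedge|b|>0\wedge\chan(a)=\dur\wedge\chan(b[0])=\dur\big),\\
\Cat(a,b,w)&\equiv\Dj(a,b)\wedge|w|=|a|+|b|\wedge\forall k\;w[k]=\ite{0\le k<|a|}{a[k]}{b[k-|a|]}.
\end{align*}
So $\Gamma(x,u)$ says that $x$ codes $u$, and $\Cat$ describes \emph{disjoint} concatenation, in which no durations merge.

\begin{figure}[t]
\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{rl}
\text{Bar} & \forall y\,[\alpha]\psi\to[\alpha]\forall y\,\psi\qquad(y\text{ a real variable not in }\alpha)\\
\text{Vac} & \varphi\to[\alpha]\varphi\qquad(h\text{ and }X_\alpha\text{ not free in }\varphi)\\
\text{code} & \forall u\,\exists x\,(\mathbb T(x)\wedge\Gamma(x,u))\qquad\quad\forall x\,(\mathbb T(x)\to\exists!u\,\Gamma(x,u))\\
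\text{empty} & |\epsilon|=0\qquad\quad\dia{\dur,0}=\epsilon\\
\text{access} & |u[k]|=\ite{0\le k<|u|}{1}{0}\qquad\quad|u|=1\to u[0]=u\\
\text{select} & |u|\le0\to\sel(u)=0\qquad\quad\sel(u)=\sel(u[|u|-1])\ {}^\dagger\qquad(\sel\in\{\chan,\val\})\\
\text{item} & u\ne\dia{\dur,0}\to\big(u=\dia{\ch,y}\leftrightarrow|u|=1\wedge\chan(u)=\ch\wedge\val(u)=y\big)\\
\text{cat} & \Dj(a,b)\to\Cat(a,b,a\cdot b)\\
\text{merge} & r\ge0\wedge s\ge0\to\dia{\dur,r}\cdot\dia{\dur,s}=\dia{\dur,r+s}\qquad\quad(a\cdot b)\cdot u=a\cdot(b\cdot u)\ {}^\dagger\\
\text{prefix} & a\preceq b\leftrightarrow\exists u\;a\cdot u=b\\
\text{proj} & w=u\proj Y\leftrightarrow\Pi_Y(u,w)
\end{array}
\]
\caption{The axioms used from the extended calculus}
\label{fig:ext}
\end{figure}

\begin{remark}\label{rem:two}
The two laws marked $\dagger$ are not displayed in \cite{BMP}, but its proof relies on them: it treats the first as an abbreviation, and needs the second to combine the durations between two traces. Three details are corrected for soundness. The prefix axiom uses ordinary instead of disjoint concatenation, since it would contradict H otherwise. The set $\mathbb T$ excludes sequences that are not traces, such as those with adjacent durations. The recursion in $\Pi_Y$ starts from $\epsilon$ at position $0$.
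\end{remark}

Write $\vdash^+\varphi$ if $\varphi$ derives by Figs.~\ref{fig:calc} and~\ref{fig:ext} from valid FOD formulas. This calculus is sound (Appendix~\ref{app:codes}).

The first step moves traces out of modalities. A formula is \emph{flat} if it is built by connectives and quantifiers from atoms and FOD formulas.

\begin{lemma}[Flattening]\label{lem:flat}
Every base formula is $\vdash^+$-equivalent to a flat formula.
\end{lemma}

\begin{proof}
By induction and duality, consider $[x'=\theta]\psi$ with $\psi$ flat. Axioms $[']$ and $[\ch!]$ turn it into $\forall h_0{=}h\,\forall t{=}0\,[\delta]\varphi$, where $\delta$ is $x'=\theta,t'=1$, and $\varphi$ is flat without free $h$. Let $z=(x,t)$, let $y$ be a fresh copy, and put $\varphi_y\equiv\forall z{=}y\,\varphi$. By first-order reasoning, $\varphi$ is equivalent to $\forall y\,(z=y\to\varphi_y)$. Hence the following are provably equivalent:
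\[
[\delta]\varphi,\qquad\forall y\,[\delta](z=y\to\varphi_y),\qquad\forall y\,\big((\dia\delta\,z=y)\to\varphi_y\big).
\]
The first step uses Bar and monotonicity. The second is a case distinction on $\varphi_y$, using Vac for $\varphi_y$ and for $\neg\varphi_y$. The last formula is flat.
\end{proof}

A formula is \emph{plain} if it is built by connectives and quantifiers from FOD formulas and from $|u|=n$ and $\Ev(u,k,c,y)$ with variables as arguments. It is \emph{tame} if it is $\vdash^+$-equivalent to a plain formula. Tame formulas now take over the role of reducible ones.

\begin{lemma}[Coding]\label{lem:code}
Every valid tame formula is $\vdash^+$-provable. Equality of trace variables is tame.
\end{lemma}

\begin{proof}
Under the hypothesis $\Gamma(x,u)$, the formulas $|u|=n$ and $\Ev(u,k,c,y)$ are provably equivalent to the FOD formulas
\[
\len(x)=n\qquad\text{and}\qquad0\le k<\len(x)\wedge c=\chan(x,k)\wedge y=\val(x,k).
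\]
Let $\varphi$ be plain without trace quantifiers, and let $\varphi^x$ result from these replacements, with $x$ fresh. The code axioms give $\vdash^+\forall u\,\varphi\leftrightarrow\forall x\,(\mathbb T(x)\to\varphi^x)$. Applied from the inside out, this turns the universal closure of a plain formula into a provably equivalent FOD formula. By soundness, the latter is valid if the former is, and then the oracle supplies it.

The code axioms also prove $u=w\leftrightarrow\exists x\,(\mathbb T(x)\wedge\Gamma(x,u)\wedge\Gamma(x,w))$, whose right-hand side is tame.
\end{proof}

\begin{lemma}[Trace operators]\label{lem:ops}
Every flat formula is tame.
\end{lemma}

\begin{proof}
Naming subterms by quantified variables reduces the claim to $a\preceq b$ and to the graphs $w=f(z)$ of the operators, where $z$ is a tuple of variables. Arithmetic and length are plain. For the other operators, one implication suffices:
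\begin{quote}
$(*)$ Let $D(z,w)$ be tame and semantically equivalent to $w=f(z)$. If $\vdash^+D(z,f(z))$ or $\vdash^+D(z,w)\to w=f(z)$, then $w=f(z)$ is tame.
\end{quote}
Indeed, $\exists!w\,D(z,w)$ is valid and tame, so it is provable by Lemma~\ref{lem:code}. With it, either hypothesis yields $\vdash^+D(z,w)\leftrightarrow w=f(z)$. Each case below may use the operators of the earlier cases.
\begin{enumerate}
\item For $w=\epsilon$, apply $(*)$ to $|w|=0$.
\item For $w=u[k]$, apply $(*)$ to
\[
|w|=\ite{0\le k<|u|}{1}{0}\wedge\forall c,y\,\big(\Ev(u,k,c,y)\to\Ev(w,0,c,y)\big).
\]
The access axioms prove this for $w=u[k]$.
\item By the select and access axioms, $c=\chan(u)$ is provably equivalent to
\[
\exists y\,\Ev(u,|u|-1,c,y)\vee(|u|<1\wedge c=0).
\]
The selector $\val$ is symmetric.
\item For $w=\dia{\ch,y}$, apply $(*)$ to
\[
\forall u\,\big(u\ne\epsilon\to(u=w\leftrightarrow|u|=1\wedge\chan(u)=\ch\wedge\val(u)=y)\big).
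\]
The axioms item and empty prove this for $w=\dia{\ch,y}$. It forces $w$ to be the one-event trace described if there is one, and $\epsilon$ otherwise.
\item For concatenation, note first that $\Cat(a,b,w)$ has at most one solution $w$. This statement is valid and tame, hence provable. So axiom cat gives $\vdash^+\Cat(a,b,w)\to w=a\cdot b$. Now let $D(a,b,w)$ be
\begin{align*}
\exists a_0,b_0,w_0\;\exists r,s\ge0\;\big(&\Cat(a_0,\dia{\dur,r},a)\wedge\Cat(\dia{\dur,s},b_0,b)\\
{}\wedge{}&\Cat(a_0,\dia{\dur,r+s},w_0)\wedge\Cat(w_0,b_0,w)\big).
\end{align*}
The merge axioms prove $D(a,b,w)\to w=a\cdot b$. Conversely, $D(a,b,a\cdot b)$ is true: take for $r$ the trailing duration of $a$ and for $s$ the leading duration of $b$, or $0$ where there is none. So $(*)$ applies.
\item The axiom prefix now makes $a\preceq b$ tame, and then proj makes $w=u\proj Y$ tame.\qedhere
\end{enumerate}
\end{proof}

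\begin{theorem}[Continuous completeness]\label{thm:two}
Every valid \dLCHP\ formula is provable in the extended calculus from valid FOD formulas.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:one}, the formula derives from finitely many valid base formulas. Each is tame by Lemmas~\ref{lem:flat} and~\ref{lem:ops}, and hence $\vdash^+$-provable by Lemma~\ref{lem:code}. All these steps are effective.
\end{proof}

\section{Related Work}\label{sec:related}

The sources of the argument are grouped by topic.

\paragraph{Completeness of \dLCHP}
The closest work is \cite{BMP}, which supplies the logic, the axioms, both theorems, and the division into two stages. Several devices are taken from its proof: moving assumptions into the promises by Tr, storing the states of a loop in traces, the channel sets $Y_\gamma$, and combining two injections with H. It also notes that the converse of sequentialization is valid. The formulas $Q_\gamma$ replace its strongest promises. Those quantify over a separate initial state for each component and over interleavings with the environment, so that two initial states and two traces must be reconciled afterwards. In Lemma~\ref{lem:par}, both components refer to one frozen state, and cancellation in the trace monoid does the rest.

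\paragraph{Hoare logics and dynamic logics}
Relative completeness goes back to Cook \cite{Cook78}. The treatment of loops follows Harel \cite{Harel79} and its adaptation to \dL\ \cite{P08}. Freezing the initial state is the idea behind Gorelick's most general formulas \cite{Gorelick75}. Specifying parallel components by their share of the communication history is classical \cite{Sound84,ZRE85}. Zhan et al.\ \cite{Zhan23} prove relative completeness of a Hoare logic for Hybrid CSP, a different calculus based on a synchronization operator for traces.

\paragraph{Provable translations}
Completeness by elimination of modalities is familiar from public announcement logic \cite{Plaza07}, where Wang and Cao \cite{WC13} analyze which axioms and rules such reductions require. Abou El Wafa and Platzer \cite{AP24,AP25} transfer completeness between game logics and fixpoint logics along provably correct translations. The proof in \cite{BMP} applies that idea to its second stage, and follows the induction order of differential game logic \cite{P15} in the first. Here both stages are provable translations.

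\section{Conclusion}\label{sec:concl}

This article derives both completeness theorems for \dLCHP\ from one principle: once a fragment is known to be complete, its valid formulas can be used to eliminate the next operator. For parallel composition, this leaves only the two semantic facts (\ref{eq:local}) and (\ref{eq:glue}) to check. The derivations remain compositional, as safety of $\alpha\parallel\beta$ is obtained by injecting local properties. The parallel case uses nothing about differential equations, which suggests trying it on other program logics with a projection semantics.

\appendix
\section{Soundness of the Calculus}\label{app:sound}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
The axioms and rules $\dia\cdot$, $[\,]_\true$, K, G, W, $[:=]$, $[?]$, $[\epsilon]$, $[\ch!]$, $[\ch!]_C$, and $[\cup]$ restate the semantics. So do $[\ch?]$ and $[;]$, because by (F) programs ignore $h$ and commitments ignore written variables. Axiom H holds since runs only append to $h$.

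\emph{Axiom} Tr. By (T1), the traces $u$ with $\nu(h)\preceq u\sim\nu(h)\cdot\tau$ are exactly the $\nu(h)\cdot\sigma$ with $\sigma\sim\tau$. As $A$ ignores $X_\alpha$, the formulas $A^\prec$ and $A^\preceq$ express the two hypotheses on $A$ in the semantics of the ac-box.

\emph{Axiom} $[']$. Both sides say that $C$ holds initially, and that $C$ and $\psi$ hold at the end of every solution within $\chi$ once its duration is appended to $h$.

\emph{Axiom} $[\&]$. Solutions of polynomial differential equations are unique, so the reversed equation retraces the evolution. The inner box thus says that $\chi$ has held since the clock showed $s$.

\emph{Axioms} I \emph{and} Con. The final states of $\alpha^*$ are those reached by finitely many finished runs of $\alpha$. The traces of $\alpha^*$ are $\epsilon$ and those of such a sequence followed by one more run of $\alpha$. Since $C$ ignores $X_\alpha$, axiom I follows by induction on the number of iterations. For Con, apply the premise repeatedly until $v\le0$.

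\emph{Axiom} $[\parallel]$, say for $\gamma=\alpha$. A run $(\nu,\tau,\omega)$ of $\alpha\parallel\beta$ comes from a run $(\nu,\tau\proj\alpha,\omega_\alpha)$ of $\alpha$. Since $Y_\alpha\cap(\Sigma_\alpha\cup\Sigma_\beta)=\Sigma_\alpha$, (T2) gives $\tau\proj Y_\alpha=(\tau\proj\alpha)\proj Y_\alpha$. So corresponding states reached by the two runs agree on $h\proj Y_\alpha$ and on all variables other than $h$ and $X_\beta$. Formulas local to $\alpha$ cannot distinguish them.

\emph{Axioms} $\dia\parallel^\circ$ \emph{and} $\dia\parallel$. In a state $\nu$, the premise of $\dia\parallel^\circ$ says that there is a trace $\tau=\tau\proj(\alpha\parallel\beta)$ with $\nu\cdot\tau\models C$ such that each component $\gamma$ has a run from $\nu$ with trace $\tau\proj\gamma$. This is the meaning of the conclusion. The premise of $\dia\parallel$ says that there are a trace $\tau=\tau\proj(\alpha\parallel\beta)$ and finished runs $(\nu,\tau\proj\alpha,\omega_\alpha)$ of $\alpha$ and $(\omega_\alpha,\tau\proj\beta,\omega)$ of $\beta$ with $\omega\cdot\tau\models\psi$. The state $\omega_\alpha$ differs from $\nu$ only on $X_\alpha$, which $\beta$ neither reads nor writes. By (F), the second run therefore exists iff $\omega=\omega_\alpha\oplus\omega_\beta$ for a finished run $(\nu,\tau\proj\beta,\omega_\beta)$ of $\beta$. So again premise and conclusion are equivalent.
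\end{proof}

\section{Definability of Codes and Projections}\label{app:codes}

Two facts are taken from \cite[proof of Theorem 2, and Lemma 4]{P08}. The set $\mathbb N$ is definable in FOD. And there is a FOD-definable function $(Z,n,j)\mapsto Z^{(n)}_j$ such that every sequence of $n$ reals equals $Z^{(n)}_1,\dots,Z^{(n)}_n$ for some real $Z$. We give this function the value $0$ wherever it is undefined.

For a real $x$, put $n=\len(x)=x^{(2)}_1$ and $Z=x^{(2)}_2$, and define
\[
\chan(x,k)=Z^{(2n)}_{2\lfloor k\rfloor+1},\qquad\val(x,k)=Z^{(2n)}_{2\lfloor k\rfloor+2}.
\]
Let $\mathbb T(x)$ say that $n$ and the $n$ channels are natural numbers, and that the entries on $\dur$ are positive and not adjacent. Then every trace has a code in $\mathbb T$, and every code in $\mathbb T$ describes exactly one trace. So the code axioms are valid.

For projections, let
\[
\At(a,k)\equiv a\preceq w\wedge|a|=\val(p_1[k])\wedge\chan(a)=\val(p_2[k])\wedge\val(a)=\val(p_3[k]),
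\]
and let $\Pi_Y(u,w)$ be
\begin{align*}
\exists p_1,p_2,p_3\,\Big(&\At(\epsilon,0)\wedge\At(w,|u|)\wedge\forall a,k\,\big(0\le k<|u|\wedge\At(a,k)\\
&\quad\to\At(\ite{\chan(u[k])\in Y}{a\cdot u[k]}{a},\,k+1)\big)\Big).
\end{align*}
Membership in the finite or cofinite set $Y$ is a Boolean combination of equations. By (T3), $\At(a,k)$ has at most one solution $a$ for each $k$. If $\Pi_Y(u,w)$ holds, then by induction the solution for $k=0,\dots,|u|$ is the projection of the first $k$ events of $u$. Hence $w=u\proj Y$. Conversely, if $w=u\proj Y$, then these partial projections are prefixes of $w$ by (T2), and $p_1,p_2,p_3$ can list their lengths, last channels, and last values. So axiom proj is valid.

Axioms Bar and Vac follow from (F). The remaining axioms of Fig.~\ref{fig:ext} restate the definitions of the trace operators. Hence $\vdash^+$ is sound.

\end{document}
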